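\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\fseq}{{}^{\omega>}\omega}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\st}{{\bf st}}

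\begin{document}

\title{Localization in products and at limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any forcing notion with the $n$--localization property keeps it
when followed by a CS product of analytic proper tree forcings with that
property. We also show that $n$--localization is preserved at limit stages
of CS iterations of arbitrary proper forcing notions.
\end{abstract}

\maketitle

\section{Introduction}
We study the behaviour of the $n$--localization property in countable
support (CS) products and iterations. The property is due to Newelski and
Ros{\l}anowski \cite{NR}.

\begin{definition}
Let $n\geq 2$. A tree is {\em $n$--ary\/} if none of its nodes has more than
$n$ immediate successors. A forcing notion has the {\em $n$--localization
property\/} if it forces that every element of $\baire$ is a branch of an
$n$--ary tree from the ground model.
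\end{definition}

The first preservation results dealt with CS products of the $n$--Sacks
forcing \cite{NR} and with CS iterations of forcings satisfying certain game
conditions \cite{Ro}. They did not cover the $n$--Silver forcing $\bbS_n$,
which consists of partial functions from $\omega$ to $n$ with co-infinite
domain. Ros{\l}anowski and Stepr\={a}ns \cite{RS} proved that
$\bbP*\dot{\bbS}_n$ has the $n$--localization property if $\bbP$ has it and,
in addition, has the {\em nice $\ominus_n$--property}, which asks for winning
strategies in a fusion game on $\bbP$. Later Zapletal \cite{Za} proved that
$n$--localization is preserved by CS iterations of suitably definable proper
forcings, and that without definability it can be lost in two steps. The
product problem is mentioned in \cite{Za} as well, and that paper is sometimes
quoted as covering products (see \cite{OV}). However, the theorem it announces
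concerns iterations, and we know of no general theorem for products.

We go beyond these results in three directions.
\begin{itemize}
\item In the theorem of \cite{RS} nothing is needed from $\bbP$ except
$n$--localization, not even properness. Moreover, $\bbS_n$ may be replaced by
any analytic proper tree forcing with $n$--localization (Theorems \ref{main}
and \ref{analytic}).
\item The same holds for arbitrary CS {\em products\/} of such forcings.
\item At limit stages of proper CS iterations no definability and no game
condition is needed (Theorem \ref{limit}). So $n$--localization can first be
lost only at a successor stage.
\end{itemize}

Let us describe the difficulty with products. In a fusion argument, several
pieces of a condition may give the same initial segment of a new real, and may
then split in different ways at the same place. For $\bbS_n$, \cite{RS} avoids
this by arranging that two pieces are either already separated or can never be
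separated. This suffices because all pieces of a Silver condition split in the
same way. A general factor has no such symmetry, and its splittings may stay
hidden until another coordinate reveals them. Our replacement for symmetry is
Lemma \ref{split}. Some hypothesis on the factors is necessary, as the
following relative of Zapletal's two-step example shows.

\begin{example}
\label{example}
Let $U$ be a generic ultrafilter for $([\omega]^\omega,\subseteq^*)$. In
$\bV[U]$ consider the Grigorieff forcing
$\bbG=\{f\in\bbS_n:\omega\setminus\Dom(f)\in U\}$. The map
$f\mapsto\omega\setminus\Dom(f)$ is a projection with quotient $\bbG$, so a
$\bbG$--extension of $\bV[U]$ is an $\bbS_n$--extension of $\bV$. By
\cite{RS}, $\bbG$ has the $n$--localization property. But any two conditions
of $\bbG$ are both undefined at some $k$. After filling them in below $k$ we
can still choose among $n^2$ pairs of values at $k$. Hence $\bbG\times\bbG$
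fails even the $(n^2-1)$--localization property.
\end{example}

Several of our tools come from earlier work. The game in \ref{game} is a
variant of the games of \cite{Ro}, and the class in \ref{treeforcing} is
modelled on the analytic forcings of \cite{Za}. Separating pieces by choosing
among many possible values of a new real is an idea of \cite{Ro,RS}. The
guessing argument in Lemma \ref{guess} goes back to Bartoszy\'nski \cite{Ba}.
\medskip

\noindent{\bf Notation:}\quad We work in ZFC, and $n\geq2$ is fixed. As in
\cite{RS}, {\em stronger conditions are larger}.
\begin{enumerate}
\item $s\vtl t$ means that $s$ is a proper initial segment of $t$, and
$\lh(t)$ is the length of $t$. ``Successor'' means immediate successor.
\item $[T]$ is the set of infinite branches of a tree $T$, and $T^{[t]}$ is
the set of its nodes comparable with $t$. The tree {\em generated\/} by a set
of sequences consists of their finite initial segments.
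\item Hereditarily finite objects are identified with integers by a fixed
coding. Names are dotted. $N$ always denotes a countable elementary submodel
of a large enough $H(\chi)$.
\end{enumerate}

\section{Definitions and the results}

\begin{definition}
\label{game}
Let $\bbQ$ be a forcing notion and $p\in\bbQ$. In the game $\Game_n(p,\bbQ)$,
Generic (she) builds finite antichains $A_0=\{p\},A_1,A_2,\ldots$ Each member
of $A_{k+1}$ must be stronger than a member of $A_k$, and is called its {\em
child}. Before $A_{k+1}$ is chosen, Antigeneric (he) makes one of two moves.
\begin{itemize}
\item {\em A quiet move}: he names an open dense set $D$. Then
$A_{k+1}\subseteq D$, and each member of $A_k$ must have exactly one child.
\item {\em A splitting move}: each member of $A_k$ must have at least one and
at most $n$ children.
\end{itemize}
Generic wins if she can always answer and, in case there were infinitely many
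splitting moves, there is $q\geq p$ above which every $A_k$ is predense.

We say that $\bbQ$ has the {\em $n$--fusion property\/} if Generic has a
winning strategy in $\Game_n(p,\bbQ)$ for every $p\in\bbQ$.
\end{definition}

In a quiet move it is enough that the open set $D$ be dense above the members
of $A_k$, since Antigeneric may add to it all conditions incompatible with
each of them.

For $\bbS_n$ Generic wins as follows. She keeps a condition $f$ and a finite
set of points outside $\Dom(f)$, and her antichain consists of all ways of
filling in these points. At a quiet move she treats its members in turn,
extending $f$ off the finite set. At a splitting move she adds a point to the
finite set. The uniform $n$--Sacks forcing is treated in the same way. For the
$n$--Sacks forcing and the Geschke forcings, $n$--fusion follows from the
$\oplus_n$--property established in \cite{Ro}. Thus all forcings considered in
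\cite{RS} have both $n$--fusion and $n$--localization.

\begin{observation}
\label{obs}
\begin{enumerate}
\item A forcing notion with the $n$--fusion property is proper. Moreover,
given a condition and countably many names for ground model objects, some
stronger condition confines each name to a finite ground model set.
\item Let $\bV[G]$ be an extension by a forcing with $n$--localization. Let
$y\in\baire\cap\bV[G]$, and let $0=m_0<m_1<\ldots$ be a sequence from $\bV$.
Then there is an $n$--ary tree $T\in\bV$ with $y\in[T]$ such that, for each
$i$, fewer than $n$ of the nodes $y\rest l$ with $m_i\leq l<m_{i+1}$ have more
than one successor in $T$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) Antigeneric alternates splitting moves with the relevant dense sets. For
properness he uses all open dense sets from a model $N$ containing the
strategy, so that all the antichains lie in $N$.

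(2) Cover $\langle y\rest[m_i,m_{i+1}):i<\omega\rangle$ by an $n$--ary tree
from $\bV$, and discard the nodes whose entries are not blocks of the right
lengths. Let $T$ be generated by the concatenations of the remaining nodes.
Every node of $T$ extends to one whose length is some $m_i$, and a node of
length $m_i$ has at most $n$ extensions of length $m_{i+1}$. Both claims
follow.
\end{proof}

\begin{definition}
\label{treeforcing}
An {\em analytic proper tree forcing\/} is a proper forcing notion $\bbQ$
consisting of non-empty finitely branching subtrees of $\fseq$ without maximal
nodes, ordered by reverse inclusion, such that
\begin{enumerate}
\item[(a)] $\bbQ$ is an analytic subset of $\cP(\fseq)$,
\item[(b)] $p^{[t]}\in\bbQ$ whenever $t\in p\in\bbQ$,
\item[(c)] (continuous reading of names) for every $p\in\bbQ$ and open dense
sets $D_i$ ($i<\omega$) there are $q\geq p$ and integers $m_i$ such that
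$q^{[t]}\in D_i$ for all $t\in q$ of length $m_i$.
\end{enumerate}
\end{definition}

Here are our results. The first is the main one.

\begin{theorem}
\label{main}
Let $\bbP$ be any forcing notion with the $n$--localization property. Suppose
that $\bbP$ forces that $\dot{\bbQ}$ is a CS product of forcing notions, each
having the $n$--fusion and $n$--localization properties. Then
$\bbP*\dot{\bbQ}$ has the $n$--localization property. Also, $\dot{\bbQ}$ is
forced to have the $n$--fusion property.
\end{theorem}

\begin{theorem}
\label{limit}
Let $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\delta\rangle$ be a CS iteration of
proper forcing notions, where $\delta$ is a limit ordinal. If $\bbP_\beta$ has
the $n$--localization property for every $\beta<\delta$, then so does
$\bbP_\delta$.
\end{theorem}

\begin{theorem}
\label{analytic}
Every analytic proper tree forcing with the $n$--localization property has the
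$n$--fusion property.
\end{theorem}

They are proved in the next three sections. The main theorem of \cite{RS} is
the case of \ref{main} in which the product has the single factor $\bbS_n$ and
$\bbP$ also has the nice $\ominus_n$--property.

\begin{corollary}
Every CS product of analytic proper tree forcings with the $n$--localization
property is proper and has the $n$--localization property.
\end{corollary}

\begin{proof}
Use \ref{analytic}, \ref{main} with $\bbP$ trivial, and \ref{obs}(1).
\end{proof}

In particular this holds for products of $\bbS_n$. That case was stated in
\cite{NR}, but the argument given there does not apply to it (see
\cite{Ro,RS}).

\begin{corollary}
Let $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\gamma\rangle$ be a CS iteration in
which $\bbQ_0$ is any proper forcing with the $n$--localization property.
Suppose that each later iterand is forced to be a CS product of forcings with
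the $n$--localization property, each of which has the $n$--fusion property or
is an analytic proper tree forcing. Then $\bbP_\gamma$ has the
$n$--localization property.
\end{corollary}

\begin{proof}
All iterands are proper by \ref{analytic}, \ref{main} and \ref{obs}(1). Induct
on $\gamma$, using \ref{main} at successor steps and \ref{limit} at limits.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\bW$ be a $\bbP$--generic extension of $\bV$, and let
$\bbQ=\prod_{\xi\in\Lambda}\bbQ_\xi\in\bW$ be the product. We work in $\bW$.
The model $\bV$ and the hypothesis on $\bbP$ play no role in the lemmas.

Fix winning strategies of Generic in all the games $\Game_n(u,\bbQ_\xi)$. A
{\em position\/} $s$ is a finite partial play in which she follows her
strategy, and $A(s)$ is its last antichain. A {\em quiet continuation\/} of
$s$ is obtained by finitely many quiet moves.

A {\em state\/} is a triple $\sigma=(r,w,\langle s_\xi:\xi\in w\rangle)$, where
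$r\in\bbQ$, the set $w\subseteq\Dom(r)$ is finite, and $s_\xi$ is a position in
$\Game_n(r(\xi),\bbQ_\xi)$. Its {\em cells\/} are the conditions obtained from
$r$ by replacing each $r(\xi)$, $\xi\in w$, with a member of $A(s_\xi)$. They
form a finite antichain $A(\sigma)$. We use three operations on states.
\begin{itemize}
\item {\em Quiet extension}: strengthen $r$ off $w$, and replace the $s_\xi$
with quiet continuations.
\item {\em Activation of $\xi\in\Dom(r)\setminus w$}: add $\xi$ to $w$, with
the initial position.
\item {\em Splitting at $\xi\in w$}: make a splitting move in $s_\xi$.
\end{itemize}
Under the first two operations every cell has exactly one descendant, and we
use the same index for both. Under the third it has between $1$ and $n$.

\begin{lemma}
\label{fusion}
\begin{enumerate}
\item For every open dense $D\subseteq\bbQ$, every state has a quiet extension
all of whose cells are in $D$.
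\item Let $\sigma^0,\sigma^1,\ldots$ be states with first components
$r^0,r^1,\ldots$, each obtained from the previous one by finitely many
operations. Suppose that every $\xi\in\bigcup_k\Dom(r^k)$ is activated and is
split infinitely often. Then there is $q\geq r^0$ above which every
$A(\sigma^k)$ is predense.
\item $\bbQ$ has the $n$--fusion property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $D$ is open, it suffices to put one cell $c$ into $D$. For $\xi\in w$
call $u\in\bbQ_\xi$ {\em reachable\/} if the descendant of $c(\xi)$ in some
quiet continuation of $s_\xi$ is stronger than $u$. The unreachable conditions
form an open set. It is not dense, since otherwise Antigeneric could name it,
and the resulting descendant would be both reachable and unreachable. So there
is $u_\xi$ all of whose extensions are reachable. Replace $r(\xi)$ with
$u_\xi$ for $\xi\in w$, and extend the result to $d\in D$. Now continue each
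$s_\xi$ so as to reach $d(\xi)$, and replace $r$ with $d$ off $w$.

(2) For $\xi\in\bigcup_k\Dom(r^k)$ let $q(\xi)$ witness that Generic won the
play at $\xi$. Then $q\geq r^k$ for all $k$. Any extension of $q$ can be
strengthened to lie above a member of the current antichain at each of the
finitely many active coordinates of $\sigma^k$. It is then above a cell.

(3) Generic answers quiet moves by (1). She answers a splitting move by
activating, if necessary, and splitting a coordinate given by the usual
bookkeeping. By (2) she wins.
\end{proof}

Let $p\in\bbQ$ and let $\dot\tau$ be a $\bbQ$--name for an element of
$\baire$. We have to find an $n$--ary tree $T\in\bV$ and an extension of $p$
forcing $\dot\tau\in[T]$.

First we read $\dot\tau$ continuously. Build states $\sigma^k$ as in
\ref{fusion}(2), starting from $p$, so that the cells of $\sigma^k$ decide
$\dot\tau\rest k$. Let $q$ be the condition from the proof of \ref{fusion}(2).
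For $\xi\in\Dom(q)$ the antichains played at $\xi$ form a finitely branching
tree under the child relation. Let $X_\xi$ be its compact space of branches.
The condition $q(\xi)$ forces that exactly one branch $\dot x_\xi$ lies in the
generic filter. A point of $X=\prod_\xi X_\xi$ selects an increasing sequence
of cells, one from each $\sigma^k$, and hence a value for $\dot\tau$. This
defines a continuous $F:X\to\baire$ such that
$q\forces\dot\tau=F(\langle\dot x_\xi\rangle_\xi)$.

From now on we assume that $\Lambda=\Dom(q)$, a countable set, and we use only
conditions above $q$. For $c\geq q(\xi)$ let $[c]$ be the set of $x\in X_\xi$
such that for each $m$ some extension of $c$ forces $x\rest m\vtl\dot x_\xi$.
This is the smallest closed set to which $c$ forces $\dot x_\xi$ to belong. For
$r\geq q$ put $[r]=\prod_\xi[r(\xi)]$.

If $F$ is constant on some $[r]$, then $r$ forces $\dot\tau$ to equal an
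element of $\bW$, and the hypothesis on $\bbP$ finishes the proof. So assume
that this never happens. By continuity of $F$,
\begin{enumerate}
\item[$(\boxtimes)_1$] for each finite $Y\subseteq\baire$, the conditions $r$
such that $F$ takes no value in $Y$ on $[r]$ form an open dense set.
\end{enumerate}

For a position $s$ at $\xi$, let $Z(s)$ be the set of all tuples
$a\in\prod_{c\in A(s)}[c]$ with the following property: for every $m$ there is
a quiet continuation of $s$ in which the descendant of each $c$ forces
$a_c\rest m\vtl\dot x_\xi$. The set $Z(s)$ is closed, and it shrinks under quiet
continuations. It is non-empty, because Antigeneric may ask successively for
the values of $\dot x_\xi\rest m$. For a state $\sigma$ put
\[Z(\sigma)=\prod_{\xi\in w}Z(s_\xi)\times\prod_{\xi\notin w}[r(\xi)].\]
This compact set shrinks under quiet extensions and activations. A point
$z\in Z(\sigma)$ and a cell $c$ determine a point $z^c\in[c]$ in the obvious
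way. The definitions and the continuity of $F$ give:
\begin{enumerate}
\item[$(\boxtimes)_2$] if $O$ is a neighbourhood of $z\in Z(\sigma)$ and
$h<\omega$, then there is a quiet extension $\sigma'$ of $\sigma$ with
$Z(\sigma')\subseteq O$ such that $F(x)\rest h=F(z^c)\rest h$ whenever
$x\in[c']$ and $c'$ is the descendant of $c$.
\end{enumerate}

Call a pair $(\sigma,h)$ {\em settled\/} if
\begin{itemize}
\item for each cell $c$, the function $x\mapsto F(x)\rest h$ has a constant
value $t_c$ on $[c]$, and
\item whenever $t_c=t_d$, we have $F(z^c)=F(z^d)$ for all $z\in Z(\sigma)$.
\end{itemize}
In this case put $E(\sigma,h)=\{t_c:c\in A(\sigma)\}$.

\begin{lemma}
\label{steer}
Let $(\sigma,h)$ be settled and $M<\omega$. For all large enough $h'$ there are
quiet extensions $\sigma_1,\ldots,\sigma_M$ of $\sigma$ such that the pairs
$(\sigma_e,h')$ are settled, the sets $E(\sigma_e,h')$ are pairwise disjoint,
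and each of them contains exactly one extension of each member of
$E(\sigma,h)$.
\end{lemma}

\begin{proof}
By $(\boxtimes)_1$ and \ref{fusion}(1) we can choose successively
$z_1,\ldots,z_M\in Z(\sigma)$ so that the finite sets
$\{F(z_e^c):c\in A(\sigma)\}$ are pairwise disjoint. For large $h'$ their
restrictions to $h'$ are still disjoint. Apply $(\boxtimes)_2$ to each $z_e$.
The remaining claims hold because $(\sigma,h)$ is settled.
\end{proof}

The next lemma is the only place where we use the $n$--localization property
of the factors.

\begin{lemma}
\label{thin}
Let $s$ be a position at $\xi$ and let $g\in\baire$. For $m<\omega$ let $\cH_m$
be a finite set of continuous functions from $X_\xi$ to $\baire$. Then there
are a quiet continuation $s'$ of $s$ and $g'\in\baire$ such that for all $m$
and all $k\geq g'(m)$ the following holds. Any family of elements of
\[\{H(x):H\in\cH_m,\ x\in[c],\ c\in A(s')\}\]
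with a common restriction to $k$ has at most $n$ restrictions to $g(k)$.
\end{lemma}

\begin{proof}
We may assume that $g$ is increasing and $g(k)>k$. Put $k_0=0$ and
$k_{i+1}=g(k_i)$. For $H\in\bigcup_m\cH_m$ and $e<2$ let
$H^e(x)=\langle H(x)\rest k_{2j+e}:j<\omega\rangle$.

By $n$--localization and \ref{obs}(1), densely many conditions force that all
the reals $H^e(\dot x_\xi)$ are covered by one countable family of $n$--ary
trees from $\bW$. After a quiet move, a single family $\{T_i:i<\omega\}$ works
for all members of the antichain. For $t\in\fseq$ let $\pi(t)$ be the set of
successors of $t$ in the first $T_i$ containing $t$, and let
$\pi(t)=\emptyset$ if there is none. Thus $|\pi(t)|\leq n$. If $y$ is a branch
of some $T_i$, then by considering the least such $i$ we see that
\begin{equation}\tag{$*$}
y\rest(j+1)\in\pi(y\rest j)
\end{equation}
for all but finitely many $j$.

Use \ref{obs}(1) again and make a second quiet move. We get $s'$ and integers
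$j(H)$ such that each $c\in A(s')$ forces $(*)$ for all $y=H^e(\dot x_\xi)$ and
$j\geq j(H)$. These are closed requirements, so they hold for $y=H^e(x)$
whenever $x\in[c]$.

Fix $m$. For all large enough $i$, the value of $H(x)\rest k_i$ therefore
leaves at most $n$ possibilities for $H(x)\rest k_{i+2}$, and these
possibilities do not depend on $H\in\cH_m$ or on $x$. Finally, if
$k_i\leq k<k_{i+1}$, then $g(k)\leq k_{i+2}$.
\end{proof}

\begin{lemma}
\label{split}
Let $(\sigma,h)$ be settled and $\xi\in\Lambda$. For all large enough $h'$ there
is a settled pair $(\sigma',h')$ such that
\begin{itemize}
\item $\sigma'$ is obtained from $\sigma$ by activating $\xi$ if necessary,
quiet extensions, and one splitting at $\xi$;
\item in the tree generated by $E(\sigma',h')$, every node of length at least
$h$ has at most $n$ successors.
\end{itemize}
\end{lemma}

\begin{proof}
Activation keeps the pair settled, so assume $\xi\in w$. Write
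$Z(\sigma)=Z(s_\xi)\times B$. Write the cells as pairs $(c,l)$, where
$c\in A(s_\xi)$ and $l$ ranges over a finite set describing the other
coordinates. There are continuous functions $f_l:X_\xi\times B\to\baire$ such
that $F(z^{(c,l)})=f_l(a_c,b)$ for $z=(a,b)$.

By compactness, choose finite clopen partitions $\cP_m$ of $B$, each refining
the previous one, such that $f_l(x,b)\rest m$ depends only on $l$, $x$ and the
piece of $\cP_m$ containing $b$. For $U\in\cP_m$ enumerate the countably many
continuous functions from $U$ to $\omega$. Let $H_{U,l}(x)(k)$ be the number of
the function $b\mapsto f_l(x,b)(k)$ in this enumeration. Then
$H_{U,l}:X_\xi\to\baire$ is continuous, and
\begin{enumerate}
\item[$(\boxtimes)_3$] $H_{U,l}(x)\rest k=H_{U,l'}(x')\rest k$ if and only if
$f_l(x,b)\rest k=f_{l'}(x',b)\rest k$ for all $b\in U$.
\end{enumerate}
Let $\cH_m$ consist of all $H_{U,l}$ with $U\in\cP_m$.

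Put $R=(n|A(\sigma)|)^2$ and $g_0(k)=k+1$. Apply \ref{thin} $R$ times in
succession. The $i$-th application is to the $R$-th iterate $g_{i-1}^R$ of
$g_{i-1}$, and we call its outcome $g_i$. We may take $g_i$ increasing, with
$g_i(k)>k$. The conclusion of \ref{thin} is inherited by stronger conditions,
so all $R$ conclusions hold for the final position $s$.

Pick $a\in Z(s)$. Continue $s$ quietly so that for each $c$ in the antichain,
all $x\in[c]$, and all $l,b$, we have
\[f_l(x,b)\rest g_R(h)=f_l(a_c,b)\rest g_R(h).\]
Then make a splitting move, and call the resulting position $s'$.

A {\em thread\/} is a pair $\theta=(c,l)$ with $c\in A(s')$. There are at most
$n|A(\sigma)|$ threads. For threads $(c,l),(d,l')$ and $U\in\bigcup_m\cP_m$,
consider the closed set
\begin{equation}\tag{$**$}
\{a''\in Z(s'):(\forall b\in U)\ f_l(a''_c,b)=f_{l'}(a''_d,b)\}.
\end{equation}
By the Baire category theorem, some $a'\in Z(s')$ lies on the boundary (in
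$Z(s')$) of none of these countably many sets. For $\theta=(c,l)$ put
$\varphi_\theta(b)=f_l(a'_c,b)$.

Let $m\geq h$ and $U\in\cP_m$. Then each $\varphi_\theta\rest m$ is constant on
$U$. Two distinct threads with the same constant value are called {\em twins\/}
of $(U,m)$. We say that $(U,m)$ is {\em $i$--good\/} if
\begin{enumerate}
\item[$(\alpha)$] in the tree generated by these constant values, nodes of
length at least $h$ have at most $n$ successors;
\item[$(\beta)$] there are at most $i$ pairs of twins;
\item[$(\gamma)$] twins $\theta,\theta'$ satisfy
$\varphi_\theta(b)\rest g_i(m)=\varphi_{\theta'}(b)\rest g_i(m)$ for all
$b\in U$.
\end{enumerate}
Every $(U,h)$ with $U\in\cP_h$ is $R$--good. Here $(\gamma)$ holds by the
choice of $s'$, because $(\sigma,h)$ is settled and $a\in Z(s_\xi)$.

Suppose that $(U,m)$ is $i$--good and that $\varphi_\theta,\varphi_{\theta'}$
differ somewhere on $U$ for some twins $\theta,\theta'$. Then $i>0$, and we
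claim that there is an $(i-1)$--good pair.

Let $k$ be least such that $\varphi_\theta(b)(k)\neq\varphi_{\theta'}(b)(k)$
for some twins $\theta,\theta'$ and some $b\in U$. By $(\gamma)$,
$k\geq g_i(m)$. Consider a class of threads sharing one constant value. By
$(\boxtimes)_3$, the reals $H_{U,l}(a'_c)$ for $(c,l)$ in this class have a
common restriction to $k$. The choice of $g_i$ and $(\boxtimes)_3$ now give:
\begin{enumerate}
\item[$(\boxtimes)_4$] for each $b\in U$, each such class yields at most $n$
values of $\varphi_\theta(b)\rest g_{i-1}^R(k)$.
\end{enumerate}
Put $m_j=g^j_{i-1}(k)$ for $j\geq1$. Let $U_1\in\cP_{m_1}$ contain a point of
$U$ witnessing the choice of $k$. Then $(U_1,m_1)$ has fewer pairs of twins
than $(U,m)$. If $(U_j,m_j)$ violates $(\gamma)$ for $i-1$, let
$U_{j+1}\in\cP_{m_{j+1}}$ contain a point of $U_j$ witnessing this. The number
of pairs of twins drops again. So the process stops at some $j\leq R$, and
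$(U_j,m_j)$ satisfies $(\beta)$ and $(\gamma)$ for $i-1$. By $(\boxtimes)_4$,
each old value of length $m$ has at most $n$ extensions among the new values
of length $m_j$. Thus $(\alpha)$ holds as well, which proves the claim.

After finitely many steps we reach a pair $(U,m)$ satisfying $(\alpha)$ such
that $\varphi_\theta=\varphi_{\theta'}$ on $U$ for all its twins. By the choice
of $a'$, some neighbourhood $O$ of $a'$ is included in the sets $(**)$ for all
these twins. Take any $b\in U$ and $h'\geq m$. Apply $(\boxtimes)_2$ to the
state obtained from $\sigma$ by replacing $s_\xi$ with $s'$, the point
$(a',b)$, and its neighbourhood $O\times U$. In the resulting pair
$(\sigma',h')$, distinct cells with equal values are twins of $(U,m)$, so the
pair is settled. The tree generated by $E(\sigma',h')$ is the tree of
$(\alpha)$ up to length $m$, and it does not split afterwards.
\end{proof}

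Lemma \ref{split} would suffice to find an $n$--ary tree in $\bW$. To find one
in $\bV$, we code our constructions by a real $y$ and localize $y$. Whenever
the tree covering $y$ splits, we use \ref{steer} to make $\dot\tau$ record
which way $y$ went.

Let $\langle\xi_j:j<\omega\rangle$ list each element of $\Lambda$ infinitely
often. By induction on $k$ we choose integers $h_k,M_k$ and settled pairs
$(\sigma_\nu,h_k)$ for $\nu\in\prod_{j<k}(M_j+1)$. We write
$E_\nu=E(\sigma_\nu,h_k)$. Start with $h_0=0$ and the state whose only cell is
$q$. At step $k$ put $M_k=n\cdot\max\{|E_\nu|:\lh(\nu)=k\}$, and take
$h_{k+1}>h_k$ large enough for the following choices. For $\nu$ of length $k$
with exactly $j$ zeros, get $\sigma_{\nu\conc0}$ from \ref{split} applied at
$\xi_j$. Get $\sigma_{\nu\conc e}$ for $1\leq e\leq M_k$ from \ref{steer}.
Thus, for $\lh(\nu)=k$:
\begin{enumerate}
\item[$(\boxtimes)_5$] $h_k<h_{k+1}$, and each $E_{\nu\conc e}$ is a finite set
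of sequences of length $h_{k+1}$ whose restrictions to $h_k$ form $E_\nu$;
\item[$(\boxtimes)_6$] in the tree generated by $E_{\nu\conc0}$, nodes of length
at least $h_k$ have at most $n$ successors;
\item[$(\boxtimes)_7$] $M_k\geq n|E_\nu|$, and the sets $E_{\nu\conc e}$ for
$1\leq e\leq M_k$ are pairwise disjoint and of size $|E_\nu|$.
\end{enumerate}

Let $y(k)$ code $h_{k+1}$, $M_k$ and $\langle E_\nu:\lh(\nu)=k+1\rangle$. By
\ref{obs}(2) with $m_i=ni$, there is an $n$--ary tree $S\in\bV$ with $y\in[S]$
such that $y\rest k$ has only one successor in $S$ for infinitely many $k$.
Discard all nodes of $S$ that do not code a finite system satisfying
$(\boxtimes)_5$--$(\boxtimes)_7$, where $h_0=0$ and
$E_{\langle\rangle}=\{\langle\rangle\}$.

Now work in $\bV$. To each $u\in S$ we assign a sequence $\nu_u$ of length
$\lh(u)$, and we let $E^u$ be the set $E_{\nu_u}$ of the system coded by $u$.
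If $u$ has exactly one successor $u'$, put $\nu_{u'}=\nu_u\conc0$. If $u$ has
several successors, list them so that their last heights $h_{\lh(u)+1}$ do not
increase. For each $u'$ in turn put $\nu_{u'}=\nu_u\conc e$, choosing $e\geq1$
so that no member of $E^{u'}$ is an initial segment of, or equal to, a member
of the set chosen for an earlier successor. This is possible by
$(\boxtimes)_7$: at most $(n-1)|E^u|$ sequences have been chosen earlier, and
each of them excludes at most one $e$. It follows that members of $E^u$ and
$E^v$ are incomparable whenever $u$ and $v$ are.

Let $T\in\bV$ be the tree generated by $\bigcup_{u\in S}E^u$. We check that it
is $n$--ary. Given $t\in T$, the nodes $u$ such that $t$ extends a member of
$E^u$ form a finite chain. Let $u$ be the last one, and let $t_0\in E^u$ be the
member extended by $t$. By incomparability and the maximality of $u$, every
successor of $t$ in $T$ is extended by a member of $E^{u'}$ for some successor
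$u'$ of $u$. If $u$ has one successor, $(\boxtimes)_6$ shows that $t$ has at
most $n$ successors. Otherwise $(\boxtimes)_5$ and $(\boxtimes)_7$ show that
$t_0$ has exactly one extension in each of the at most $n$ sets $E^{u'}$, and
the same conclusion follows.

Back in $\bW$, the sequence $\nu=\bigcup_k\nu_{y\rest k}$ has infinitely many
zeros. So \ref{fusion}(2) applies to the states $\sigma_{\nu\rest k}$. It gives
$q'\geq q$ which forces $\dot\tau\rest h_k\in E_{\nu\rest k}=E^{y\rest k}$ for
all $k$. Hence $q'\forces\dot\tau\in[T]$. Together with \ref{fusion}(3), this
proves the theorem. \qed

\section{Proof of Theorem \ref{limit}}

\begin{lemma}
\label{guess}
Let $\bV[G]$ be an extension by a proper forcing with the $n$--localization
property. The following hold in $\bV[G]$.
\begin{enumerate}
\item If $y\in\baire$ and $L\subseteq\omega$ is infinite, then $y$ is a branch
of an $n$--ary tree $T\in\bV$ in which $y\rest l$ has exactly one successor for
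infinitely many $l\in L$.
\item Let $f$ map an infinite subset of $\fseq$ into a set $C\in\bV$. Then
there is a sequence $\langle f_i:i<\omega\rangle\in\bV$ of finite partial
functions from $\fseq$ to $C$, with pairwise disjoint domains, each of which
agrees with $f$ at some point.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension is $\baire$--bounding. So for each infinite $L\subseteq\omega$
there is in $\bV$ a partition of $\omega$ into consecutive intervals $J_i$ with
$|L\cap J_i|\geq n^{i+1}$. Now (1) follows from \ref{obs}(2).

For (2), identify $\fseq$ with $\omega$ and take $L=\Dom(f)$. By properness we
may assume that $C$ is countable in $\bV$. Localizing
$\langle f\rest J_i:i<\omega\rangle$, we get in $\bV$ a sequence of sets, the
$i$-th of which consists of at most $n^{i+1}$ candidates for $f\rest J_i$ and
contains the true one. Keep only the candidates that are partial functions from
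$J_i$ to $C$ with at least $n^{i+1}$ points in the domain. Choose distinct
points, one from the domain of each candidate, and let $f_i$ copy each
candidate at its point.
\end{proof}

If $\delta$ has uncountable cofinality, every real of the extension appears at
an earlier stage. So let $0=\delta_0<\delta_1<\ldots$ be cofinal in $\delta$.
Let $p\in\bbP_\delta$ and let $\dot\tau$ be a name for an element of $\baire$.
We may assume that $p$ forces $\dot\tau\notin\bV[\dot G_\beta]$ for all
$\beta<\delta$, since otherwise the hypothesis applies to an extension of $p$.
Let $\cT$ be the set of all $n$--ary subtrees of $\fseq$ in $\bV$.

For $\beta<\delta$ work in $\bV[G_\beta]$, and put
$\bbP_\delta/G_\beta=\{r\in\bbP_\delta:r\rest\beta\in G_\beta\}$. For
$r\geq p$ in this quotient let
\[S_r=\{t\in\fseq:(\exists r'\in\bbP_\delta/G_\beta)(r'\geq r\ \&\
r'\forces_{\bbP_\delta}t\vtl\dot\tau)\}.\]
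By our assumption on $p$, this is a perfect tree. Call $t\in T\in\cT$ an {\em
exit\/} of $T$ for $r$ if $t$ has exactly one successor in $T$ and has a
successor in $S_r\setminus T$. Call $T$ a {\em guide\/} for $r$ if it has
infinitely many exits for $r$. Guides exist: apply \ref{guess}(1) to any
$y\in[S_r]$ and the set of levels at which $S_r$ splits along $y$. Note that if
$r\forces s\vtl\dot\tau$, then all but finitely many exits extend $s$, so $s$
belongs to every guide for $r$.

In $\bV$, fix $N$ containing the iteration, $p$, $\dot\tau$ and
$\langle\delta_k:k<\omega\rangle$. A diagonalization gives a function
$c:\fseq\to N\cap(\omega\times\cT)$ such that
\begin{enumerate}
\item[$(\odot)_1$] if $\langle f_i:i<\omega\rangle\in N$ is a sequence of finite
partial functions from $\fseq$ to $\omega\times\cT$ with pairwise disjoint
domains, then $f_i\subseteq c$ for some $i$.
\end{enumerate}

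We define a tree $T^*\in\bV$ by recursion, attaching to each $t\in T^*$ a tree
$T_t\in\cT\cap N$ that contains $t$. Let $T_{\langle\rangle}\in N$ be a guide
for $p$, with $\beta=0$. Given $t\in T^*$, put all successors $t'$ of $t$ in
$T_t$ into $T^*$, and set $T_{t'}=T_t$ for them. Suppose in addition that $t$
has exactly one successor in $T_t$, that $c(t)=(v,T')$, and that
$t\conc v\in T'\setminus T_t$. Then also put $t\conc v$ into $T^*$, and set
$T_{t\conc v}=T'$. Since $n\geq2$, the tree $T^*$ is $n$--ary.

We now construct $N$--generic conditions $q_k\in\bbP_{\delta_k}$ with
$q_{k+1}\rest\delta_k=q_k$, and $\bbP_{\delta_k}$--names for objects $r_k,s_k$,
such that $q_k$ forces:
\begin{enumerate}
\item[$(\odot)_2$] $r_k\in N\cap\bbP_\delta/G_{\delta_k}$, and
$p=r_0\leq\ldots\leq r_k$;
\item[$(\odot)_3$] $s_k\in T^*$, $\lh(s_k)\geq k$, and
$r_k\forces s_k\vtl\dot\tau$;
\item[$(\odot)_4$] $T_{s_k}$ is a guide for $r_k$ in $\bV[G_{\delta_k}]$.
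\end{enumerate}
Start with $r_0=p$ and $s_0=\langle\rangle$.

Given these objects for $k$, work in $\bV[G]$, where
$q_k\in G=G_{\delta_k}$. For each exit $t$ of $T_{s_k}$ for $r_k$ that extends
$s_k$, choose $v_t$ and $r^t\geq r_k$ in $\bbP_\delta/G$ such that
$t\conc v_t\notin T_{s_k}$ and $r^t\forces t\conc v_t\vtl\dot\tau$. The
condition $r^t\rest\delta_{k+1}$ forces that $r^t$ has a guide. Strengthen
$r^t$ below $\delta_{k+1}$, staying in $\bbP_\delta/G$, so that
$r^t\rest\delta_{k+1}$ forces a particular $T^t\in\cT$ to be one. In an
extension by $\bbP_{\delta_{k+1}}$ whose generic contains the strengthened
part, the tree $S_{r^t}$ is the same for the old and the new $r^t$. So $T^t$ is
forced to be a guide for the new $r^t$. In particular $t\conc v_t\in T^t$.

By elementarity these choices can be made in $N[G]$. Apply \ref{guess}(2) in
$N[G]$ to $f(t)=(v_t,T^t)$. As $q_k$ is $N$--generic, $N[G]\cap\bV=N$, so the
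resulting sequence $\langle f_i:i<\omega\rangle$ and all the conditions $r^t$
are in $N$. By $(\odot)_1$ there is $t$ with $c(t)=(v_t,T^t)$. Since
$t\in T_{s_k}$ extends $s_k$, we have $t\in T^*$ and $T_t=T_{s_k}$. Hence
$s_{k+1}=t\conc v_t$ belongs to $T^*$, and $T_{s_{k+1}}=T^t$. Put
$r_{k+1}=r^t$.

Thus $q_k$ forces that $r_{k+1}\rest\delta_{k+1}$ is in $N$ and that its
restriction to $\delta_k$ is in the generic filter. In this situation Shelah's
proper iteration lemma \cite[Lemma 31.17]{Je} gives an $N$--generic
$q_{k+1}\in\bbP_{\delta_{k+1}}$ with $q_{k+1}\rest\delta_k=q_k$ which forces
$r_{k+1}\rest\delta_{k+1}\in G_{\delta_{k+1}}$. This completes the
construction.

Let $q=\bigcup_kq_k$. By $(\odot)_2$, $q$ forces
$r_k\rest\delta_j\in G_{\delta_j}$ for all $j$ and $k$. As in the proof of
preservation of properness, $q$ therefore forces that every $r_k$ is in the
generic filter. So $q$ is compatible with $p$, and by $(\odot)_3$ it forces
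$\dot\tau\in[T^*]$. \qed

\section{Proof of Theorem \ref{analytic}}

Let $\bbQ$ be an analytic proper tree forcing with the $n$--localization
property, and let $p\in\bbQ$. We need two facts.
\begin{enumerate}
\item[$(\otimes)_1$] If $\bbQ,p\in N$, then there is $q_0\geq p$ such that for
every open dense $D\in N$ and all long enough $t\in q_0$, the tree $q_0^{[t]}$
is included in a member of $D\cap N$.
\item[$(\otimes)_2$] For all $q_0\in\bbQ$ and $g\in\baire$ there is $q\geq q_0$
in which, for every $m$, each node of length $m$ has at most $n$ extensions of
length $g(m)$.
\end{enumerate}

For $(\otimes)_1$, choose in $N$ a maximal antichain inside each $D$. Above an
$N$--generic extension of $p$, apply \ref{treeforcing}(c) to the open dense
sets generated by these antichains. The members of the antichains that get used
are compatible with the generic condition, so they are in $N$.

For $(\otimes)_2$, assume that $g$ is increasing and $g(m)>m$, and put $k_0=0$,
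$k_{i+1}=g(k_i)$. Let $\dot x$ be the generic branch. Take $q\geq q_0$ forcing
both sequences $\langle\dot x\rest k_{2j+e}:j<\omega\rangle$, $e<2$, into given
$n$--ary trees. Since $q^{[t]}\forces t\vtl\dot x$ for $t\in q$, each node of
$q$ of length $k_i$ has at most $n$ extensions of length $k_{i+2}$. This
suffices.

As $\bbQ$ is analytic, there are a $G_\delta$ set $C\subseteq{}^\omega2$ and a
continuous map $\phi$ from $C$ onto $\{q\in\bbQ:q\geq p\}$. We define an
auxiliary game $\Game^*$, starting with $A_0=\{p\}$. At move $k$, Antigeneric
names an open dense set $D_k$, and he may also declare a {\em release}. Generic
answers with a bit $y(k)$ and a finite set $A_{k+1}\subseteq D_k$ of trees with
pairwise disjoint sets of branches. Each member of $A_{k+1}$ must be included
in a member of $A_k$, and each member of $A_k$ must include one of $A_{k+1}$.
She must also obey the following rule.
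\begin{enumerate}
\item[$(\otimes)_3$] If there has been no release at moves $\leq k$, then
$|A_{k+1}|=1$. If the last release was at move $j\leq k$, then each member of
$A_j$ includes at most $n$ members of $A_{k+1}$.
\end{enumerate}
She wins if she can always answer and either there are only finitely many
releases, or $y\in C$ and $\phi(y)\subseteq\bigcup A_k$ for all $k$.

In the latter case each $A_k$ is predense above $\phi(y)$. Indeed, two members
of $A_k$ have finite intersection. So if $q\geq\phi(y)$ and $t\in q$ is long
enough, then $q^{[t]}$ is included in a single member of $A_k$.

The payoff set is Borel when the set of moves carries the discrete topology.
By Martin's theorem, which holds for arbitrary sets of moves
\cite[Theorem 20.5]{Ke}, the game $\Game^*$ is determined.

\begin{lemma}
Generic has a winning strategy in $\Game^*$.
\end{lemma}

\begin{proof}
Otherwise Antigeneric has a winning strategy $\st$. Take $N$ containing
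$\bbQ,p,\st$, and take $q_0$ as in $(\otimes)_1$. We define {\em canonical\/}
partial plays against $\st$. In such a play each $A_k$ has the form
$\{r^k_t:t\in E_k\}$, where $E_k$ is a set of nodes of $q_0$ of some length
$m_k$, and $q_0^{[t]}\subseteq r^k_t\in N$. We start with $m_0=0$ and
$r^0_{\langle\rangle}=p$.

A canonical play ending with $A_k$ belongs to $N$, and so does the answer $D_k$
of $\st$. Let $D\in N$ be the open dense set of those members of $D_k$ which,
for each $r\in A_k$, are stronger than $r$ or incompatible with $r$. By
$(\otimes)_1$ we can fix $m_{k+1}>m_k$ and, for each $t\in q_0$ of length
$m_{k+1}$, a condition $r^{k+1}_t\in D\cap N$ including $q_0^{[t]}$.
Restricting it to $t$, we may assume that all its branches extend $t$. If
$t\rest m_k\in E_k$, then $r^{k+1}_t$ is compatible with $r^k_{t\rest m_k}$,
and hence stronger. The canonical answers of Generic consist of a bit and a set
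$E_{k+1}\subseteq q_0\cap{}^{m_{k+1}}\omega$ whose restrictions to $m_k$ form
$E_k$, subject to $(\otimes)_3$.

The canonical plays form a finitely branching tree. Since $\st$ is winning,
every infinite branch of it has infinitely many releases. For $m<\omega$,
consider the canonical plays, ending with some $A_k$, for which there is
$j\leq k$ such that $m_j\leq m$ and $\st$ declares no release at moves
$j+1,\ldots,k$. As $m_j\geq j$, K\H{o}nig's lemma shows that there are only
finitely many such plays. Let $g(m)$ exceed $m$ and all the corresponding
numbers $m_{k+1}$.

Take $q\geq q_0$ as in $(\otimes)_2$. Restricting it to a node, we may assume
that it has only one node of length $g(0)$. Choose $y\in C$ with $\phi(y)=q$.
Let Generic play the bits of $y$ and the sets $E_k=q\cap{}^{m_k}\omega$. By
induction these answers are canonical. Before the first release we have
$m_{k+1}\leq g(0)$, and if the last release was at move $j$, then
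$m_{k+1}\leq g(m_j)$. In both cases $(\otimes)_3$ holds. Finally,
$q\subseteq\bigcup A_k$ for all $k$. So Generic defeats $\st$, a contradiction.
\end{proof}

Fix a winning strategy of Generic in $\Game^*$, and consider only partial plays
following it. Call such a play {\em saturated\/} if no continuation without a
release increases the size of the last antichain. By $(\otimes)_3$ the initial
play is saturated, and every play has a saturated continuation without a
release.

Generic now plays $\Game_n(p,\bbQ)$ by maintaining a saturated play of
$\Game^*$ and reporting its last antichain. She treats a quiet move $D$ as the
move $D$ without a release. Then the play stays saturated, and each condition
gets exactly one child. She treats a splitting move as the move $\bbQ$ with a
release, and continues without releases to a saturated play. By $(\otimes)_3$
each condition gets between $1$ and $n$ children. If there are infinitely many
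splitting moves, there are infinitely many releases, so all her antichains are
predense above $\phi(y)$. Thus $\bbQ$ has the $n$--fusion property. \qed

\end{document}
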